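\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={15cm,21cm},centering]{geometry}

\renewcommand{\labelenumi}{$\mathrm{(\roman{enumi})}$}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ka}{\kappa}
\newcommand{\es}{\varnothing}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ISO}{\operatorname{ISO}}
\newcommand{\DLO}{\operatorname{DLO}}
\newcommand{\Borel}{\operatorname{Borel}}
\newcommand{\Baire}{\operatorname{Baire}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Sii}{\Sigma^1_1}
\newcommand{\Dii}{\Delta^1_1}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\cat}{{}^\frown}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\PlOne}{\textrm{I}}
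\newcommand{\PlTwo}{\textrm{II}}

\swapnumbers
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Claim}{Claim}[Thm]
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Thm]{Remark}

\newenvironment{claimproof}[1]
 {\begin{proof}[Proof of Claim~\ref{#1}]%
  \renewcommand{\qedsymbol}{$\square_{\,\text{Claim~\ref{#1}}}$}}
 {\end{proof}}

\title{Borel* Sets in the Generalized Cohen Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  T.~Hyttinen and V.~Kulikov showed it to be consistent, for
  $\ka=\ka^{<\ka}>\omega$, that the isomorphism relation of dense linear orders
  of size $\ka$ is not $\Borel^*(\ka)$ while
  $\Dii(\ka)\subsetneq\Borel^*(\ka)$. We give a short, self-contained proof of
  this theorem. The model is obtained by adding at least $\ka^+$ Cohen subsets
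  of $\ka$, and the counterexample to a given $\Borel^*(\ka)$-code comes from
  erasing some entries of a generic $\diamondsuit$-sequence.
\end{abstract}

\vspace{15pt}

One way to measure the difficulty of a classification problem is to locate its
isomorphism relation in a hierarchy of definable sets. For structures of an
uncountable size $\ka=\ka^{<\ka}$, the sets in question are subsets of the
generalized Baire space $\Baire(\ka)=\ka^\ka$, whose topology is generated by
the sets $N_w=\{\eta\mid w\subseteq\eta\}$, $w\in\ka^{<\ka}$. Isomorphism
relations of first-order theories are always $\Sii(\ka)$, and one asks when
they have a simpler description.

One such description is by a game. D.~Blackwell \cite{Bl} characterized the
classical Borel sets by games on well-founded trees. A.~Mekler and
J.~V\"a\"an\"anen \cite{MV} allowed all trees without branches of length $\ka$,
and obtained the class $\Borel^*(\ka)$, which lies between $\Dii(\ka)$ and
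$\Sii(\ka)$. S.-D.~Friedman, T.~Hyttinen and V.~Kulikov \cite{FHK} proved that
$\Borel^*(\ka)=\Sii(\ka)$ in $L$, and that $\Dii(\ka)\ne\Borel^*(\ka)$ after
adding $\ka^+$ Cohen subsets of $\ka$. Hyttinen and Kulikov \cite{HK18} then
built a model in which both inclusions are proper and the isomorphism relation
$\ISO(\DLO,\ka)$ of dense linear orders is not $\Borel^*(\ka)$.

Their proof, the only one known to us, designs for each code a forcing which
adds a tree together with a strategy in an auxiliary game. A theorem of
T.~Hyttinen and H.~Tuuri \cite{HT} then supplies non-isomorphic orders that are
equivalent in the Ehrenfeucht--Fra\"iss\'e game along this tree. The forcings
are iterated with bookkeeping, each destroyed code is shown to stay destroyed,
and $\Dii(\ka)$ is handled through the property of Baire.

The proof below needs no iteration, no auxiliary strategy and no model theory.
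It uses only textbook facts about Cohen forcing, and it works over any ground
model with $\ka^{<\ka}=\ka>\omega$. Let $\Br(\ka)$ be the set of guessing
sequences which miss some element of $\ka^\ka$ at every limit ordinal. An
explicit construction reduces $\Br(\ka)$ to $\ISO(\DLO,\ka)$. Given a supposed
code for $\Br(\ka)$, we erase from a Cohen generic $\diamondsuit$-sequence the
guesses which spell out a chain in the tree of the code. The tree has no chain
of length $\ka$, so the remaining entries still guess everything. But the
erasures leave enough room for the second player to win the game of the code.

We keep one central idea of \cite{HK18}: a player can win a $\Borel^*$-game by
consulting a name for a winning strategy in a forcing that adds a branch,
provided that her conditions survive the limit stages. Forcing a tree together
with a branch to obtain a closed forcing goes back to K.~Kunen \cite{Ku78}, and
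changing the presentation of Cohen forcing is a familiar device in this
subject, see e.g.\ \cite{Sc}. Other borrowed arguments are credited where they
occur. Section~\ref{sec:classes} contains the definitions,
Section~\ref{sec:orders} the reduction, and Section~\ref{sec:cohen} the forcing
argument.

\section{Borel* and the Neighbouring Classes}\label{sec:classes}

From now on $\ka$ is an uncountable cardinal with $\ka^{<\ka}=\ka$, and hence
regular. The length of a sequence $s$ is written $|s|$, and $0$ does not count
as a limit ordinal. If $Y$ has size $\ka$, we identify $Y^\ka$ with
$\Baire(\ka)$ through a bijection between $Y$ and $\ka$. This applies in
particular to $\Baire(\ka)^2$.

\begin{Def}
  \begin{enumerate}
  \item A set is $\Sii(\ka)$ if it is the projection of a closed set, that is,
    if it has the form
    $$\pr[S]=\{x\mid\exists z\in\ka^\ka\ \forall\alpha<\ka\
      (x\rest\alpha,z\rest\alpha)\in S\}$$
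    for a tree $S$ of pairs of sequences of equal length $<\ka$. It is
    $\Dii(\ka)$ if in addition its complement is $\Sii(\ka)$.
  \item A \emph{code} $(t,h)$ consists of a tree $t$ of size $\le\ka$ and a
    labelling $h$ of its nodes. The tree has no chain of length $\ka$, and each
    of its chains has a unique supremum. Leaves are labelled by basic open
    sets, and the other nodes by $\cup$ or $\cap$.
  \item In the game $B^*(x,(t,h))$ two players climb $t$ from the root, passing
    to the supremum at limit stages. The next node is an immediate successor of
    the current one, chosen by $\PlOne$ if the current label is $\cap$ and by
    $\PlTwo$ if it is $\cup$. When a leaf $a$ is reached, $\PlTwo$ wins if
    $x\in h(a)$ and loses otherwise.
  \item The pair $(t,h)$ \emph{codes} the set of those $x$ for which $\PlTwo$
    has a winning strategy in $B^*(x,(t,h))$. The sets with a code are the
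    $\Borel^*(\ka)$ sets.
  \end{enumerate}
\end{Def}

A node determines the play leading to it, so a strategy of $\PlTwo$ is just a
function choosing an immediate successor of each $\cup$-node.

\begin{Remark}\label{rem:open}
  Allowing arbitrary open sets as labels gives the same class. Indeed, a leaf
  labelled by a non-empty open set can be replaced by a $\cup$-node followed by
  its basic open subsets, and a leaf labelled $\es$ by a $\cap$-node followed
  by two disjoint basic open sets. Consequently $\Borel^*(\ka)$ is closed under
  continuous preimages.
\end{Remark}

The next lemma is known, see \cite{MV,FHK}. We include a proof for
completeness.

\begin{Lemma}\label{lem:incl}
  $\Dii(\ka)\subseteq\Borel^*(\ka)\subseteq\Sii(\ka)$.
\end{Lemma}
\begin{proof}
  Let $A=\pr[S_0]$ have complement $\pr[S_1]$. Consider the game in which, in
  round $\alpha$, player $\PlTwo$ chooses ordinals $u(\alpha),v(\alpha)<\ka$
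  and then $\PlOne$ chooses $w(\alpha)<\ka$. The game stops as soon as the
  completed rounds give $(u,v)\notin S_0$ or $(u,w)\notin S_1$. This happens
  before round $\ka$, because the two projections are disjoint. Label the final
  position by $N_u$ if $(u,v)\in S_0$ and by $\es$ otherwise. If $x\in A$, then
  $\PlTwo$ wins by playing $x$ and a witness for $x\in\pr[S_0]$. If
  $x\notin A$, let $\PlOne$ play a witness for $x\in\pr[S_1]$. Then at the end
  either $u\not\subseteq x$ or $(u,v)\notin S_0$, and $\PlTwo$ loses. So the
  tree of positions codes $A$.

  For the second inclusion, fix a code. If a strategy $\sigma$ is not winning
  for $x$, this is witnessed by a single play, hence by an initial segment of
  $x$ and fewer than $\ka$ values of $\sigma$. So the pairs $(x,\sigma)$ with
  $\sigma$ winning for $x$ form a closed set.
\end{proof}

Given a bijection $\pi\colon\ka^2\to\ka$, let $\A_\eta$ be the structure on
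$\ka$ with the binary relation
$\{(\alpha,\beta)\mid\eta(\pi(\alpha,\beta))>0\}$. We write $\ISO(\DLO,\ka)$
for the $\Sii(\ka)$ set of all $(\eta,\xi)$ such that $\A_\eta$ and $\A_\xi$
are isomorphic dense linear orders without endpoints.

\section{Guessing Sequences and Dense Linear Orders}\label{sec:orders}

\begin{Def}
  Let $X=(\ka^{<\ka})^\ka$. An element $x\in X$ \emph{guesses}
  $s\in\ka^{\le\ka}$ \emph{at} $\delta<\ka$ if $\delta\le|s|$ is a limit
  ordinal and $x(\delta)=s\rest\delta$. Let $T(x)$ be the tree of all
  $s\in\ka^{<\ka}$ which $x$ guesses nowhere, and put
  $$\Br(\ka)=\{x\in X\mid x\text{ guesses some }b\in\ka^\ka\text{ nowhere}\}.$$
\end{Def}

Thus $x\in\Br(\ka)$ iff $T(x)$ has a branch of length $\ka$. Note that $T(x)$
contains the empty sequence, and contains $s\cat\seq{\nu}$ for all $s\in T(x)$
and $\nu<\ka$.

For linear orders, $L\cdot J$ denotes the sum of $J$ copies of $L$, and $J^*$
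is the reverse of $J$. The following is a form of A.~Lindenbaum's
Schr\"oder--Bernstein theorem for linear orders \cite{LT}. See \cite{Er} for
that theorem, and for orders of $\omega$-sequences like the one used below.

\begin{Lemma}\label{lem:lind}
  Suppose that $L\cong U+M+U'$, and that $M$ has an initial segment and a final
  segment isomorphic to $L$. Then $M\cong L$.
\end{Lemma}
\begin{proof}
  Write $L=U+M+U'$ and let $f$ map $L$ isomorphically onto an initial segment
  of $M$. The sets $U,f[U],f^2[U],\dots$ are consecutive and together form an
  initial segment of $L$ of type $U\cdot\omega$. Hence $U+L\cong L$, and since
  $M$ begins with a copy of $L$, also $U+M\cong M$. Symmetrically
  $M+U'\cong M$. So $L=U+M+U'\cong M$.
\end{proof}

A related result, which we do not use, is that $\ISO(\DLO,\ka)$ is complete
among isomorphism relations \cite{HK15}. The first step of the next proof is a
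variant of the Kleene--Brouwer ordering.

\begin{Thm}\label{thm:red}
  There is a continuous $F\colon X\to\Baire(\ka)^2$ such that $x\in\Br(\ka)$
  iff $F(x)\in\ISO(\DLO,\ka)$.
\end{Thm}
\begin{proof}
  Given $x$, order the set
  $$K=\{s\cat\seq{\nu}\mid s\in T(x),\ \nu\in\{-1,\ka\}\}$$
  lexicographically, with $-1$ below all ordinals. The element
  $k_0=\seq{0,-1}$ is not an endpoint of $K$. Let $L$ be the lexicographic
  order on the sequences in $K^\omega$ that are eventually equal to $k_0$. A
  late entry of such a sequence can be raised or lowered, so $L$ is dense and
  has no endpoints. It has size $\ka$, and splitting off the first entry gives
  $L\cong L\cdot K$. By Lemma~\ref{lem:lind},
  \begin{equation}\label{eq:abs}
    L\cdot J\cong L\quad\text{for every convex $J\subseteq K$ with a least and
    a greatest element.}
  \end{equation}
  Put $\theta=\ka+(\ka+1)\cdot\ka^*$. Then $L\cdot\theta$ is also a dense order
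  of size $\ka$ without endpoints. We show that $x\in\Br(\ka)$ iff
  $L\cong L\cdot\theta$.

  Suppose that $b\in\ka^\ka$ is a branch of $T(x)$. Every element of $K$
  differs from $b$ somewhere, so $K$ is partitioned into the convex sets
  $$J_{\alpha,\nu}=\{k\in K\mid (b\rest\alpha)\cat\seq{\nu}\subseteq k\},
    \qquad\alpha<\ka,\quad -1\le\nu\le\ka,\quad\nu\ne b(\alpha).$$
  Each of them has both endpoints: it is either a singleton, or runs from
  $s\cat\seq{-1}$ to $s\cat\seq{\ka}$ where $s=(b\rest\alpha)\cat\seq{\nu}$.
  The sets with $\nu<b(\alpha)$ come first, in order type
  $\sum_{\alpha<\ka}(1+b(\alpha))=\ka$. The others follow in decreasing order
  of $\alpha$, each $\alpha$ contributing order type $\ka+1$. So the sets are
  arranged in type $\theta$, and \eqref{eq:abs} gives
  $L\cong L\cdot K\cong L\cdot\theta$.

  Conversely, suppose that $L\cong L\cdot\theta$. Then $L$ has a strictly
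  decreasing $\ka$-sequence. So does $K$, since otherwise the coordinates of
  the sequence in $L$ would become constant one after another, and by
  $\operatorname{cf}\ka>\omega$ the sequence itself would become constant. Let
  $(k^i)_{i<\ka}$ be strictly decreasing in $K$. We define $b\in\ka^\ka$ by
  recursion so that each $b\rest\alpha$ is an initial segment of $k^i$ for all
  large $i$. At limits this property persists by regularity. Given
  $b\rest\alpha$, the values $k^i(\alpha)$ are eventually non-increasing, hence
  eventually equal to some $b(\alpha)$. This value is neither $-1$ nor $\ka$,
  because the $k^i$ are distinct. Then $b$ is a branch of $T(x)$.

  Finally, $L$ is a suborder of the order $L_{\max}$ of size $\ka$ obtained by
  using $\ka^{<\ka}$ in place of $T(x)$. Whether a given point of $L_{\max}$
  lies in $L$ is decided by a proper initial segment of $x$. Fix an enumeration
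  of $L_{\max}$ in type $\ka$, and copy $L$ onto $\ka$ by listing its points as
  they occur in this enumeration. Each proper initial part of the list is
  decided by a proper initial segment of $x$. So the characteristic function
  $\eta$ of the copy, for which $\A_\eta\cong L$, depends continuously on $x$.
  In the same way we get $\xi$ with $\A_\xi\cong L\cdot\theta$, and we let
  $F(x)=(\eta,\xi)$.
\end{proof}

\section{Consistency of
  $\Dii(\ka)\subsetneq\Borel^*(\ka)\subsetneq\Sii(\ka)$}\label{sec:cohen}

Let $\Add(\ka,\lambda)$ be the product of $\lambda$ copies of the tree
$\ka^{<\ka}$ with supports of size $<\ka$. We use the following standard facts,
see \cite[Ch.~VII and VIII]{Ku80}. This forcing is weakly homogeneous and
$\ka^+$-c.c., and the union of a descending sequence of fewer than $\ka$
conditions is a condition. So it preserves cardinals and $\ka^{<\ka}=\ka$, and
adds no sequences of length $<\ka$ of ground model elements. If $\lambda>\ka$,
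then each subset of $\ka$ in the extension is added by $\ka$ of the
coordinates, and the remaining coordinates again form a copy of
$\Add(\ka,\lambda)$.

\begin{Thm}\label{thm:main}
  Let $\ka^{<\ka}=\ka>\omega$ and let $\lambda>\ka$ be a cardinal. Then
  $\Add(\ka,\lambda)$ forces that $\ka^{<\ka}=\ka$, that $\ISO(\DLO,\ka)$ is
  not $\Borel^*(\ka)$, and that $\Dii(\ka)\subsetneq\Borel^*(\ka)$.
\end{Thm}
\begin{proof}
  Write $\RR=\Add(\ka,\lambda)$. A code, or a tree representing a $\Sii(\ka)$
  set, can be described by a subset of $\ka$. To refute that such an object
  defines a certain set in the extension, we may therefore pass to an
  intermediate model and assume that it lies in the ground model $V$. Our sets
  will be definable from $\ka$, so by homogeneity we may also assume that the
  trivial condition forces the object to define the set.

  We use two presentations of Cohen forcing, both ordered by end-extension.
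  \begin{itemize}
  \item $\PP$ consists of the pairs $(u,e)$ with $u\in(\ka^{<\ka})^\beta$ and
    $e\subseteq\beta$, for some $\beta<\ka$. It adds a sequence $c\in X$ and a
    set $E\subseteq\ka$.
  \item $\QQ$ consists of the pairs $(p,s)$ with $p\in(\ka^{<\ka})^\gamma$ and
    $s\in\ka^\gamma$, for some $\gamma<\ka$, such that
    $p(\delta)\ne s\rest\delta$ for all limit $\delta<\gamma$. It adds a
    sequence $y\in X$ and a witness for $y\in\Br(\ka)$.
  \end{itemize}
  Both are trees of height $\ka$, closed under unions of chains of length
  $<\ka$, in which every node has exactly $\ka$ immediate successors. Hence
  both are isomorphic to $\ka^{<\ka}$, and
  $$\PP\times\RR\cong\RR\cong\QQ\times\RR.$$
  The first claim is the well-known fact that a Cohen generic is a
  $\diamondsuit$-sequence.

  \begin{Claim}\label{cl:diamond}
    $\PP\times\RR$ forces that for every $b\in\ka^\ka$ and every cub set
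    $Z\subseteq\ka$, the sequence $c$ guesses $b$ at some $\delta\in Z$ of
    cofinality $\omega$.
  \end{Claim}
  \begin{claimproof}{cl:diamond}
    Below any condition choose a descending sequence
    $(u_n,e_n,r_n)_{n<\omega}$ whose term $n+1$ decides $\dot b\rest|u_n|$ and
    forces some ordinal strictly between $|u_n|$ and $|u_{n+1}|$ into $\dot Z$.
    Let $(u,e,r)$ be the union and $\delta=|u|$. This condition forces
    $\delta\in\dot Z$ and $\dot b\rest\delta=s$ for some $s\in V$. Now extend
    it to $(u\cat\seq{s},e,r)$.
  \end{claimproof}

  We first show that $\Br(\ka)$ is not $\Borel^*(\ka)$ in the extension. By
  Theorem~\ref{thm:red} and Remark~\ref{rem:open}, neither is $\ISO(\DLO,\ka)$
  then. Suppose for a contradiction that $\RR$ forces $(t,h)\in V$ to code
  $\Br(\ka)$. Renaming the nodes, assume that $t\subseteq\ka$ and that
  $\ka\setminus t$ has size $\ka$. Since $\QQ\times\RR\cong\RR$ and
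  $\QQ\times\RR$ forces $\dot y\in\Br(\ka)$, there is a $\QQ\times\RR$-name
  $\dot\sigma$ for a winning strategy of $\PlTwo$ in $B^*(\dot y,(t,h))$.

  Now work in an extension of $V$ by $\PP\times\RR$, where $(t,h)$ also codes
  $\Br(\ka)$. The \emph{marks} of a sequence $s\in\ka^{\le\ka}$ are the
  ordinals $\alpha\in E\cap|s|$ with $s(\alpha)\in t$. The \emph{record} of $s$
  is the sequence of its values at its marks. Call $s$ \emph{protected} if
  $|s|$ is a limit ordinal, the marks of $s$ are cofinal in $|s|$, and its
  record is strictly increasing in the tree $t$. Define $x\in X$ by
  $$x(\delta)=\begin{cases}
    \es&\text{if $c(\delta)$ is a protected sequence of length $\delta$,}\\
    c(\delta)&\text{otherwise.}
  \end{cases}$$
  Then $x(|s|)\ne s$ for every protected $s\in\ka^{<\ka}$. Note also that
  $x\rest\beta$ is determined by the condition
  $(c\rest\beta,E\cap\beta)\in\PP$.

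  \begin{Claim}\label{cl:nobranch}
    $x\notin\Br(\ka)$.
  \end{Claim}
  \begin{claimproof}{cl:nobranch}
    Let $b\in\ka^\ka$. If $b\rest\delta$ were protected for unboundedly many
    $\delta<\ka$, the record of $b$ would be a chain of length $\ka$ in $t$. So
    by Claim~\ref{cl:diamond}, $c$ guesses $b$ at some $\delta$ for which
    $b\rest\delta$ is not protected. Then $x(\delta)=b\rest\delta$.
  \end{claimproof}

  Call a condition $(p,s,r)\in\QQ\times\RR$ \emph{good} if $p\subseteq x$ and
  $s\in T(x)$.

  \begin{Claim}\label{cl:step}
    Let $(p,s,r)$ be good, let $a\in t$, and let $D\in V$ be dense and open in
    $\QQ\times\RR$. Then $(p,s,r)$ has a good extension $(p',s',r')\in D$ such
    that the record of $s'$ is the record of $s$ followed by $a$.
  \end{Claim}
  \begin{claimproof}{cl:step}
    Let $\gamma=|s|$. It suffices to show, in $V$, that the conditions of $\PP$
    forcing the conclusion are dense below
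    $(c\rest(\gamma+1),E\cap(\gamma+1))$. Let $(u,e)$ extend this condition,
    let $\beta=|u|$, and let $p_1$ be the value which $(u,e)$ determines for
    $\dot x\rest\beta$. Pick $\nu\in\ka\setminus t$ that occurs in none of the
    sequences $p_1(\delta)$, $\delta<\beta$. Extend $s$ to $s_1\in\ka^{\beta+1}$
    by
    $$s_1(\alpha)=\nu\quad\text{for }\gamma\le\alpha<\beta,
      \qquad s_1(\beta)=a.$$
    Then $(p_1\cat\seq{\es},s_1)\in\QQ$. Indeed, the requirement at a limit
    $\delta$ holds for $\delta\le\gamma$ because $s\in T(x)$, for
    $\gamma<\delta<\beta$ because $\nu$ occurs in $s_1\rest\delta$, and for
    $\delta=\beta$ because the entry there is $\es$. Extend
    $(p_1\cat\seq{\es},s_1,r)$ to some $(p',s',r')\in D$ whose length
    $\beta'=|p'|$ is a successor ordinal, and put
    $$u'=u\cup\big(p'\rest[\beta,\beta')\big),\qquad e'=e\cup\{\beta\}.$$

    The condition $(u',e')$ extends $(u,e)$ and forces
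    $\dot E\cap[\beta,\beta')=\{\beta\}$. So it forces that no sequence with
    length in $(\beta,\beta')$ is protected. As $u'(\beta)=\es$, no entry in
    $[\beta,\beta')$ is erased, and $p'\subseteq\dot x$ is forced. Since
    $(p',s')\in\QQ$ and $\beta'$ is a successor, $s'\in T(\dot x)$ is forced as
    well. Finally, since $\nu\notin t$, the only mark of $s'$ in
    $[\gamma,\beta')$ is $\beta$, and $s'(\beta)=a$.
  \end{claimproof}

  \begin{Claim}\label{cl:win}
    Player $\PlTwo$ has a winning strategy in $B^*(x,(t,h))$.
  \end{Claim}
  \begin{claimproof}{cl:win}
    For $a\in t$ define a dense open set $D_a\subseteq\QQ\times\RR$ in $V$. If
    $h(a)=\cup$, it consists of the conditions deciding $\dot\sigma(a)$. If
    $h(a)=N_w$, it consists of the conditions $(p,s,r)$ with $|p|\ge|w|$. If
    $h(a)=\cap$, it consists of all conditions.

    As the play passes through the nodes $a_0,a_1,\dots$, player $\PlTwo$
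    chooses a descending sequence of good conditions
    $q_i=(p_i,s_i,r_i)\in D_{a_i}$ such that the record of $s_i$ is
    $(a_j)_{j\le i}$. If $h(a_i)=\cup$, she moves to the node which $q_i$
    forces to be $\dot\sigma(a_i)$. To get $q_i$, she applies
    Claim~\ref{cl:step} to $a_i$, $D_{a_i}$ and the union $(p,s,r)$ of her
    earlier conditions, which for $i=0$ is the trivial condition.

    We must check that this union is good when $i$ is a limit. The sequence
    $(q_j)_{j<i}$ lies in $V$, so its union is a condition. Clearly
    $p\subseteq x$, and the proper initial segments of $s$ are in $T(x)$. The
    record of $s$ is the chain $(a_j)_{j<i}$, and its marks are cofinal in
    $|s|$ because each $s_{j+1}$ has a mark that $s_j$ lacks. So $s$ is
    protected. Hence $x(|s|)\ne s$ and $s\in T(x)$.

    The play ends at some stage $i<\ka$ in a leaf $a_i$, say with
    $h(a_i)=N_w$. The condition $q_i$ forces that $(a_j)_{j\le i}$ is a play
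    according to $\dot\sigma$, and therefore that $w\subseteq\dot y$. It also
    forces $p_i\subseteq\dot y$, and $|p_i|\ge|w|$. Thus
    $w\subseteq p_i\subseteq x$, and $\PlTwo$ has won.
  \end{claimproof}

  Claims~\ref{cl:nobranch} and~\ref{cl:win} contradict the assumption that
  $(t,h)$ codes $\Br(\ka)$.

  In view of Lemma~\ref{lem:incl}, it remains to find a $\Borel^*(\ka)$ set
  which is not $\Dii(\ka)$. As in \cite{FHK}, we use the $\omega$-cub game. Let
  $C$ be the set of those $x\in X$ for which $\PlTwo$ has a winning strategy in
  the following game: the players alternately choose ordinals
  $\alpha_0<\alpha_1<\dots<\ka$ for $\omega$ moves, and $\PlTwo$ wins if
  $x(\sup_n\alpha_n)=\es$. By Remark~\ref{rem:open}, the tree of positions
  shows that $C$ is $\Borel^*(\ka)$.

  \begin{Claim}\label{cl:delta}
    $\RR$ forces that $X\setminus C$ is not $\Sii(\ka)$.
  \end{Claim}
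  \begin{claimproof}{cl:delta}
    First, $\PP\times\RR$ forces $c\notin C$. Indeed, the ordinals closed under
    a given strategy of $\PlTwo$ form a cub set. By Claim~\ref{cl:diamond} it
    contains some $\delta$ of cofinality $\omega$ with $c(\delta)\ne\es$, and
    $\PlOne$ beats the strategy by playing cofinally in $\delta$.

    Suppose that $\RR$ forces $X\setminus C=\pr[S]$, where $S\in V$. Then there
    is a $\PP\times\RR$-name $\dot z$ for a witness to $\dot c\in\pr[S]$. In
    $V$, build a descending sequence $(u_i,e_i,r_i)_{i<\ka}$, taking unions at
    limits, such that $u_{i+1}(|u_i|)=\es$ and the term $i+1$ decides
    $\dot z\rest i$. The decided values witness that $u=\bigcup_{i<\ka}u_i$ is
    in $\pr[S]$, both in $V$ and in the extension. But in both models $u\in C$,
    since $\PlTwo$ wins by playing in the cub set $\{|u_i|\mid i<\ka\}$. This
    is a contradiction.
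  \end{claimproof}

  So $C$ is not $\Dii(\ka)$ in the extension, and the theorem is proved.
\end{proof}

Applying Theorem~\ref{thm:main} in $L$, to any uncountable regular $\ka$, we
recover the result of Hyttinen and Kulikov \cite{HK18}:

\begin{Cor}
  It is consistent that $\ka^{<\ka}=\ka>\omega$, that $\ISO(\DLO,\ka)$ is not
  $\Borel^*(\ka)$, and that
  $\Dii(\ka)\subsetneq\Borel^*(\ka)\subsetneq\Sii(\ka)$.
\end{Cor}
\begin{proof}
  Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:incl} and the fact that
  $\ISO(\DLO,\ka)$ is $\Sii(\ka)$.
\end{proof}

\end{document}
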